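\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{A1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example - Bouncy Particle Sampler}

\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\bar{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
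\newcommand{\Test}{\mathrm{C}^\infty_c(\mathsf{M})}
\newcommand{\Cz}{\mathrm{C}_0(\mathsf{M})}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}(\mu)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Aone}{\textup{\textbf{A1}}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cores of PDMPs]{Cores of piecewise deterministic Markov processes: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when smooth compactly supported functions form a core for the generator of a piecewise deterministic Markov process with a locally bounded jump rate. First, the semigroup is Feller and admits this core if and only if the generator maps test functions to continuous functions vanishing at infinity and the resolvent satisfies a total variation inequality at infinity. Second, the stronger property that non-negative functions can be approximated by non-negative test functions is characterized by a hitting estimate, and by the existence of cut-off functions. This removes all differentiability assumptions on the jumps from the theorems of Durmus, Guillin and Monmarch\'e and of Holderrieth. Third, if $\mu$ is an invariant probability measure, test functions are always a core in $\mathrm{L}^1(\mu)$, and they are a core in $\mathrm{L}^p(\mu)$ when the jump rate belongs to $\mathrm{L}^p(\mu)$. Finally, no weaker condition on the jump rate alone suffices, and the Feller property does not imply the core property, even for smooth non-explosive characteristics.
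\end{abstract}

\maketitle

\section{Introduction}

A piecewise deterministic Markov process (PDMP) follows the flow of a vector field $b$ on a manifold $\M$ and jumps at rate $\lambda$ according to a Markov kernel $Q$ \cite{Davis}. Such processes are the basis of several Monte Carlo methods, among which the Bouncy Particle Sampler (BPS) \cite{BVD} and the Zig-Zag sampler \cite{BFR}. They are usually studied through the operator
\[
\A f=\ps{b}{\nabla f}+\lambda\,(Qf-f)
\]
acting on smooth functions. To transfer a computation on $\A$ to the semigroup, one needs to know that these functions form a core of the generator. This is how invariance of a measure is commonly checked, and a core in $\mathrm{L}^2$ is a basic hypothesis of the hypocoercivity results of \cite{ADNR,ADW}. The question is delicate because a PDMP has no smoothing effect, and its jump rate is typically neither bounded nor differentiable.

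The starting point of this work is the theorem of Durmus, Guillin and Monmarch\'e \cite[Section~9]{DGM}. They prove that the semigroup is Feller, with core $\mathrm{C}^1_c(\M)$, if the process is non-explosive and \emph{smoothly and compactly approximable}. This means that $\lambda Q$ is a uniform limit in total variation of jump mechanisms which preserve $\mathrm{C}^1$ functions with a gradient bound, keep the process in a compact set over bounded times, and give it a bounded displacement over bounded times. They deduce that a measure $\mu$ with $\mu(\lambda)<\infty$ and $\mu(\A f)=0$ on $\mathrm{C}^1_c(\M)$ is invariant. Holderrieth \cite{Hol} obtains the core $\mathrm{C}_c^\infty(\R^d)$ for a globally Lipschitz vector field and random jump maps which are $\mathrm{C}^1$ and non-expansive, under further conditions that include either a bounded rate or norm-preserving jumps. These remain the two standard references, see the survey \cite{Bie}. Cores in $\mathrm{L}^2$ have been obtained for particular samplers, such as the Zig-Zag process in \cite{ADW} and a tempered BPS in \cite{MN}.

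Both \cite{DGM} and \cite{Hol} differentiate a semigroup with respect to the starting point. We work instead with the adjoint equation. Its solutions are automatically regular along the flow, and nothing more is needed. Apart from the continuity of $\A f$, the only obstruction to the core property then lies at infinity, and we identify it exactly. The BPS serves as an illustration throughout.

The paper is organized as follows. Section~\ref{sec:framework} sets up the framework and Section~\ref{sec:adjoint} studies the adjoint equation. Section~\ref{sec:feller} contains the main results. Theorem~\ref{thm:core} is a necessary and sufficient condition for the semigroup to be Feller with generator the closure of $(\A,\Test)$. Theorem~\ref{thm:positive} characterizes the case where, in addition, the approximation by test functions can be made to respect positivity. Provided that $\A$ maps $\Test$ into $\Cz$, this holds if and only if, for every compact set $\sC$,
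\[
\lim_{x\to\infty}\ \sup_{\tau}\ \frac{\PP_x(X_\tau\in\sC)}{\PE_x[\tau]}=0 ,
\]
where $\tau$ ranges over the bounded stopping times with positive mean. The core theorems of \cite{DGM,Hol} are special cases, and a simple Lyapunov criterion follows. Section~\ref{sec:Lp} drops every continuity assumption on the jumps. For a non-explosive PDMP, invariance of $\mu$ is equivalent to $\mu(\A f)=0$ on test functions. These are then a core in $\Lp{1}$, and in $\Lp{p}$ if $\lambda\in\Lp{p}$; positive cores in $\Lp{p}$ are again characterized. One might hope that test functions are a core whenever they belong to the domain of the generator. Section~\ref{sec:sharp} shows that this is false: there is a counterexample in $\Cz$ for every unbounded continuous rate, and one in $\Lp{p}$, $p>1$, for every rate outside $\Lp{p}$.

Several ideas are borrowed from other settings. For Markov chains, the link between the Feller property and summable solutions of the adjoint equation, and the distinction between signed and non-negative solutions, go back to Reuter and Riley \cite{RR}; see also \cite{LL}. The combination of Kato's inequality \cite{Kato} with cut-off functions comes from the study of Schr\"odinger operators \cite{BMS,Gun}. Our result in $\mathrm{L}^1$ parallels those of \cite{Sta,BM} for diffusions. The invariance criterion is classical for chains \cite{Mil}, and in general it can be approached through Echeverr\'ia's theorem and its extensions \cite{Ech,KS} once the martingale problem is known to be well posed. We give a short direct proof, since we need it for the results on cores.

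\subsection*{Notation and conventions}
The state space $\M$ is a smooth submanifold of $\R^N$ without boundary, closed as a subset of $\R^N$. We put $\B_n=\{x\in\M:|x|<n\}$. Elements of $\Test$ are called test functions, and $\Cz$ is the space of continuous functions vanishing at infinity, with the uniform norm. All functions are Borel, and $a_\pm=\max(\pm a,0)$.

Radon measures may be signed. We write $\nu=\nu_+-\nu_-$ for the Jordan decomposition, $|\nu|=\nu_++\nu_-$ and $\tv{\nu}=|\nu|(\M)$. The measure with density $h$ with respect to $\nu$ is $h\nu$. A kernel $K$ acts by $Kf(x)=\int f(y)K(x,\dd y)$ and $\nu K(f)=\nu(Kf)$.

\section{PDMPs and their generator}\label{sec:framework}

\subsection*{Definitions}
We consider homogeneous characteristics $(\varphi,\lambda,Q)$ of the following kind.
\begin{itemize}
\item The flow $\varphi:\R\times\M\to\M$ is locally Lipschitz, $\varphi_0=\mathrm{Id}$, $\varphi_{t+s}=\varphi_t\circ\varphi_s$, and $\partial_t\varphi_t(x)=b(\varphi_t(x))$ for a continuous vector field $b$.
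\item The jump rate $\lambda:\M\to\R_+$ is locally bounded.
\item $Q$ is a Markov kernel on $\M$. We set $K(x,\dd y)=\lambda(x)Q(x,\dd y)$.
\end{itemize}
The first item covers all complete locally Lipschitz vector fields. It also covers the flows of \cite[Section~9]{DGM}. These are semigroups of diffeomorphisms of class $\mathrm{C}^1$ on $\R_+\times\M$, which extend to $t\geq -T$ by $\varphi_t=\varphi_T^{-1}\circ\varphi_{t+T}$.

Under $\PP_x$, the process $(X_t)_{t\geq0}$ follows $\varphi_t(x)$ up to a time $S_1$ with $\PP_x(S_1>t)=\exp(-\int_0^t\lambda(\varphi_s(x))\dd s)$. It then jumps according to $Q(\varphi_{S_1}(x),\cdot)$ and starts afresh. At the supremum $\zeta$ of the jump times it is sent to a cemetery point, where all functions on $\M$ are given the value $0$. It is non-explosive if $\PP_x(\zeta=\infty)=1$ for all $x$, which we do not assume. The process is right-continuous and strong Markov, and stopping times refer to the usual augmentation of its filtration. Its semigroup and resolvent are
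\[
P_tf(x)=\PE_x[f(X_t)],\qquad R_\alpha=\int_0^\infty\e^{-\alpha t}P_t\,\dd t,\qquad R=R_1 .
\]

Let $\cE$ be the set of bounded functions $f$ for which there is a locally bounded function $Df$ with
\[
f(\varphi_t(x))-f(x)=\int_0^tDf(\varphi_s(x))\,\dd s,\qquad x\in\M,\ t\geq0 .
\]
The function $Df$ is not unique, and an element of $\cE$ always comes with one choice of it. For a test function we take $Df=\ps{b}{\nabla f}$. We write $f\in\cE_c$ if both $f$ and $Df$ vanish outside a compact set. For $f\in\cE$, let
\[
\A f=Df+Kf-\lambda f .
\]
If $\theta\in\Test$ and $f\in\cE$, then $\theta f\in\cE_c$ with $D(\theta f)=\theta Df+fD\theta$, and
\begin{equation}\label{eq:product}
\A(\theta f)=\theta\A f+J_\theta f,\qquad J_\theta f(x)=f(x)D\theta(x)+\int\{\theta(y)-\theta(x)\}f(y)K(x,\dd y).
\end{equation}

The exit times $\tau_n=\inf\{t\geq0:X_t\notin\B_n\}$ increase to $\zeta$. For $f\in\cE$, $\alpha\geq0$ and a bounded stopping time $\tau\leq\tau_n$, Dynkin's formula holds:
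\begin{equation}\label{eq:dynkin}
f(x)=\PE_x\Big[\e^{-\alpha\tau}f(X_\tau)+\int_0^\tau\e^{-\alpha s}(\alpha-\A)f(X_s)\,\dd s\Big].
\end{equation}
This is the description of the extended generator in \cite[Theorem~26.14]{Davis}, applied with the bounded rate $\lambda\one_{\B_n}$. We record three standard facts.

\begin{lemma}\label{lem:basic}
Let $\alpha>0$.
\begin{enumerate}[label=(\alph*)]
\item If $g$ is bounded, then $R_\alpha g\in\cE$ and $(\alpha-\A)R_\alpha g=g$.
\item If $f\in\Test$, then $R_\alpha|\A f|$ is bounded and $R_\alpha(\alpha-\A)f=f$.
\item If $0\leq f\in\cE_c$ and $\A f\leq c$ for some $c\geq0$, then $\PE_x[f(X_\tau)]\leq f(x)+c\,\PE_x[\tau]$ for every bounded stopping time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $u=R_\alpha g$ and $e_t(x)=\exp(-\alpha t-\int_0^t\lambda(\varphi_s(x))\dd s)$. The Markov property at $t\wedge S_1$ gives
\[
u(x)=\int_0^te_s(x)(g+Ku)(\varphi_s(x))\,\dd s+e_t(x)u(\varphi_t(x)).
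\]
Hence $t\mapsto u(\varphi_t(x))$ is absolutely continuous, and we may take $Du=(\alpha+\lambda)u-g-Ku$.

(b) Apply \eqref{eq:dynkin} with $\tau=t\wedge\tau_n$. If $f\geq0$, monotone convergence gives $R_\alpha Kf\leq\|f\|_\infty+\alpha^{-1}\|(\alpha+\lambda)f-Df\|_\infty$. Any test function is dominated in absolute value by a non-negative one, so $R_\alpha|\A f|$ is always bounded. When $\supp f\subset\B_n$, the first term in \eqref{eq:dynkin} is at most $\e^{-\alpha t}\|f\|_\infty$ in absolute value. Let $n$ and $t$ go to infinity.

(c) Apply \eqref{eq:dynkin} with $\alpha=0$ at time $\tau\wedge\tau_n$, and use Fatou's lemma.
\end{proof}

\begin{definition}
Let $E$ be $\Cz$, or $\Lp{p}$ with $1\leq p<\infty$ and $\mu$ an invariant probability measure. We say that $\Test$ is a \emph{core in $E$} if $\A$ maps $\Test$ into $E$, $(P_t)_{t\geq0}$ is a strongly continuous semigroup on $E$, and its generator $\Abar$ is the closure of $(\A,\Test)$. It is a \emph{positive core} if, moreover, every non-negative element of $\mathrm{D}(\Abar)$ is a limit of non-negative test functions in the graph norm.
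\end{definition}

For $E=\Cz$, the second requirement is the Feller property.

\subsection*{Cut-off functions}
A \emph{cut-off sequence} is a sequence $(\chi_n)_{n\geq1}$ in $\cE_c$ such that $0\leq\chi_n\leq1$, with $\chi_n=1$ and $D\chi_n=0$ on $\B_n$. It satisfies
\begin{equation}\label{eq:inside}
\A\chi_n\leq0\quad\text{on }\B_n .
\end{equation}
Call $W:\M\to\R_+$ \emph{norm-like} if it is locally Lipschitz and has bounded sublevel sets. For such a function, set $DW=\limsup_{k\to\infty}k(W\circ\varphi_{1/k}-W)$ and
\[
\Gamma_W(x)=(DW(x))_-+\int\big\{1\wedge(W(x)-W(y))_+\big\}K(x,\dd y).
\]
Only the motions that decrease $W$ contribute to $\Gamma_W$.

\begin{lemma}\label{lem:cutoff}
Let $G=1+\lambda$, or $G=\Gamma_W$ with $W$ norm-like. There is a cut-off sequence with $\A\chi_n\leq G\one_{\M\setminus\B_n}$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:inside} it is enough to obtain $\A\chi_n\leq G$. In the first case, take a test function $\psi_n$ with values in $[0,1]$ and equal to $1$ on $\varphi([0,1]\times\B_n)$. Then $\chi_n=\int_0^1\psi_n\circ\varphi_s\,\dd s$, with $D\chi_n=\psi_n\circ\varphi_1-\psi_n$, is suitable. In the second case, take a smooth function $\Theta$ with
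\begin{equation}\label{eq:Theta}
\Theta=1\text{ on }(-\infty,0],\qquad\Theta=0\text{ on }[2,\infty),\qquad-1\leq\Theta'\leq0,
\end{equation}
and numbers $w_n\geq\sup_{\B_n}W$. Set $\chi_n=\Theta(W-w_n)$. Then $D\chi_n=\Theta'(W-w_n)DW\leq(DW)_-$ and $\chi_n(y)-\chi_n(x)\leq1\wedge(W(x)-W(y))_+$.
\end{proof}

To build cut-off functions from a core, we fix a smooth, concave, non-decreasing function $\Phi$ on $\R$ with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. By concavity,
\begin{equation}\label{eq:concave}
\A(\Phi\circ v)\leq\Phi'(v)\,\A v,\qquad v\in\Test .
\end{equation}

\begin{example}
Let $\sV$ be a closed submanifold of $\R^d$ and $\mu_{\mathrm v}$ a probability measure on $\sV$, both invariant under orthogonal maps. Let $\lambda_{\mathrm c}\geq0$, and let $U:\R^d\to\R$ be locally Lipschitz, with $\nabla U=0$ by convention where $U$ is not differentiable. Write $\sigma_x$ for the reflection in the hyperplane $\nabla U(x)^\perp$, or for the identity if $\nabla U(x)=0$. The BPS lives on $\M=\R^d\times\sV$, its flow is $\varphi_t(x,y)=(x+ty,y)$, and
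\begin{multline*}
\A f(x,y)=\ps{y}{\nabla_xf(x,y)}+\ps{y}{\nabla U(x)}_+\{f(x,\sigma_xy)-f(x,y)\}\\
+\lambda_{\mathrm c}\int_\sV\{f(x,w)-f(x,y)\}\mu_{\mathrm v}(\dd w).
\end{multline*}
The function $W=\log(1+|x|^2+|y|^2)$ is unchanged by bounces and $|DW|\leq1$. Hence $\Gamma_W\leq1+\lambda_{\mathrm c}$, whatever the growth of $U$.
\end{example}

\section{The adjoint equation}\label{sec:adjoint}

Let $\cM$ be the space of finite signed measures $\nu$ such that $|\nu|K$ is finite on compact sets. For $\nu\in\cM$ and $f\in\cE_c$, the function $\A f$ is $|\nu|$-integrable.

\begin{definition}
Let $\alpha\geq0$. A measure $\nu\in\cM$ is an \emph{$\alpha$-subsolution} if $\nu(\alpha f-\A f)\leq0$ for all non-negative test functions $f$. It is an \emph{$\alpha$-solution} if $\nu(\alpha f-\A f)=0$ for all test functions $f$.
\end{definition}

The next result takes the place of the regularity estimates of \cite[Section~8]{DGM}. Its second part is an inequality of Kato type.

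\begin{proposition}\label{prop:adjoint}
Let $\nu$ be an $\alpha$-subsolution.
\begin{enumerate}[label=(\alph*)]
\item We have $\nu(\alpha f-\A f)\leq0$ for all non-negative $f\in\cE_c$. If $\nu$ is an $\alpha$-solution, then $\nu(\alpha f-\A f)=0$ for all $f\in\cE_c$.
\item The measure $\nu_+$ is an $\alpha$-subsolution.
\end{enumerate}
\end{proposition}

The proof uses a lemma which involves the flow only.

\begin{lemma}\label{lem:transport}
Let $\nu,m$ be Radon measures with $\nu(Df)=m(f)$ for all $f\in\Test$. Then this identity holds for all $f\in\cE_c$. Moreover, for every bounded $g$ with compact support and $t\geq0$,
\begin{equation}\label{eq:transport}
\nu(g\circ\varphi_t)-\nu(g)=\int_0^tm(g\circ\varphi_s)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f\in\cE_c$ is Lipschitz and that $Df$ is continuous. We use Friedrichs' commutator argument. By a smooth partition of unity, we may assume that $f$ is supported in a chart, which we identify with an open subset of a Euclidean space. At each point where $f$ is differentiable, hence almost everywhere, $Df=\ps{b}{\nabla f}$. If $\rho_\eps$ is a standard mollifier,
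\[
D(f*\rho_\eps)(x)-(Df)*\rho_\eps(x)=\int\ps{b(x)-b(y)}{\nabla f(y)}\rho_\eps(x-y)\,\dd y .
\]
This tends to $0$ uniformly, since $b$ is continuous and $\nabla f$ is bounded with compact support. Thus $f*\rho_\eps\to f$ and $D(f*\rho_\eps)\to Df$ uniformly, with supports in a fixed compact set, and $\nu(Df)=m(f)$.

If $g\in\Test$, this applies to $f=g\circ\varphi_s$, for which $Df=(Dg)\circ\varphi_s$. Integrating over $s\in[0,t]$ yields \eqref{eq:transport}. Both sides of \eqref{eq:transport} are integrals of $g$ against Radon measures, so the identity extends to bounded $g$ with compact support.

Finally, let $f\in\cE_c$. By \eqref{eq:transport} with $g=f$ and Fubini's theorem,
\[
\int_0^t\nu\big((Df)\circ\varphi_s\big)\,\dd s=\int_0^tm(f\circ\varphi_s)\,\dd s .
\]
The left integrand is continuous in $s$, by \eqref{eq:transport} with $g=Df$. The right one is continuous by dominated convergence. They therefore agree at $s=0$.
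\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adjoint}]
A positive linear form on $\Test$ is a non-negative Radon measure. So $\nu(\A f-\alpha f)=\kappa(f)$ on test functions for some $\kappa\geq0$, that is,
\[
\nu(Df)=m(f),\qquad m=\kappa+(\alpha+\lambda)\nu-\nu K .
\]
Lemma~\ref{lem:transport} extends this identity to $\cE_c$, which proves (a).

For (b), fix a non-negative test function $f$ and a constant $L$ with $L\geq\alpha+\lambda$ on $\supp f$. Put $m'=L\nu-m=(L-\alpha-\lambda)\nu+\nu K-\kappa$. By \eqref{eq:transport}, for bounded $g$ with compact support,
\[
\nu(g)=\e^{-Lt}\nu(g\circ\varphi_t)+\int_0^t\e^{-Ls}m'(g\circ\varphi_s)\,\dd s .
\]
Take $g=f\one_{\mathsf H}$, where $\nu_+=\one_{\mathsf H}\nu$. Since $0\leq g\leq f$,
\[
\nu_+(f)\leq\e^{-Lt}\nu_+(f\circ\varphi_t)+\int_0^t\e^{-Ls}m'_+(f\circ\varphi_s)\,\dd s .
\]
There is equality at $t=0$, and the right-hand side is differentiable in $t$. Hence
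\[
\nu_+(Lf-Df)\leq m'_+(f)\leq\nu_+\big((L-\alpha-\lambda)f+Kf\big),
\]
where the last step uses the choice of $L$ and $\kappa\geq0$. This reads $\nu_+(\alpha f-\A f)\leq0$.
\end{proof}

\section{Feller property and core}\label{sec:feller}

For test functions to be a core in $\Cz$, the following condition must hold by definition.

\begin{assumptionA}
For every $f\in\Test$, $\A f\in\Cz$.
\end{assumptionA}

Under \Aone, for each compact set $\sC$ the function $K(\cdot,\sC)$ is bounded and tends to $0$ at infinity. Indeed, if $f\geq\one_\sC$ is a test function, then $K(\cdot,\sC)\leq\A f$ outside $\supp f$. It follows that $\cM$ contains all finite signed measures. It also follows that elements of $\mathrm{C}^1_c(\M)$ are limits of test functions in the graph norm, so that $\mathrm{C}^1_c(\M)$ is a core exactly when $\Test$ is.

\begin{theorem}\label{thm:core}
The semigroup $(P_t)_{t\geq0}$ is Feller and $\Test$ is a core in $\Cz$ if and only if \Aone\ holds together with the following condition. For every $f\in\mathrm{C}_c(\M)$ and $\eps>0$, there is a compact set $\sC$ such that
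\begin{equation}\label{eq:criterion}
|mR(f)|\leq\eps\,\tv{mR}\qquad\text{for every finite signed measure $m$ with }|m|(\sC)=0 .
\end{equation}
\end{theorem}

For $m=\delta_x$, condition \eqref{eq:criterion} implies that $Rf$ vanishes at infinity. When $m$ is a difference of two probability measures, it concerns two copies of the process started far away and observed at an independent exponential time. The part of the discrepancy between their laws that $f$ can see must be small compared with the whole discrepancy.

\begin{proof}
Suppose that $\Test$ is a core, so that \Aone\ holds and $(1-\A)\Test$ is dense in $\Cz$. Choose a test function $\psi$ with $\|f-(1-\A)\psi\|_\infty\leq\eps$, and let $\sC=\supp\psi$. If $|m|(\sC)=0$, Lemma~\ref{lem:basic}(b) gives $mR((1-\A)\psi)=m(\psi)=0$, and \eqref{eq:criterion} follows.

For the converse, by Proposition~\ref{prop:dual}(a) in the appendix, we have to show that a $1$-solution $\nu$ is zero. Fix $f\in\mathrm{C}_c(\M)$, $\eps>0$ and $\sC\supset\supp f$ as in \eqref{eq:criterion}. Let $\B_n\supset\sC$, and let $\theta$ be a test function with values in $[0,1]$, equal to $1$ on $\B_n$. With $J_\theta$ as in \eqref{eq:product}, the formula $m(u)=\nu(J_\theta u)$ defines a finite signed measure, because $|D\theta|+K\theta+\lambda\theta$ is bounded. For bounded $g$ we have $\theta Rg\in\cE_c$. Proposition~\ref{prop:adjoint}(a) and Lemma~\ref{lem:basic}(a) then give
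\[
0=\nu\big((1-\A)(\theta Rg)\big)=\nu(\theta g)-m(Rg).
\]
Thus $mR=\theta\nu$. Since $\theta=1$ and $D\theta=0$ on $\sC$,
\[
|m|(\sC)\leq\int\{1-\theta(x)\}K(x,\sC)\,|\nu|(\dd x)\leq\eta_n:=\|K(\cdot,\sC)\|_\infty\,|\nu|(\M\setminus\B_n).
\]
The measure $m'=\one_{\M\setminus\sC}\,m$ therefore satisfies $\tv{m'R-\theta\nu}\leq\eta_n$. Applying \eqref{eq:criterion} to $m'$, and using $\theta f=f$, we get
\[
|\nu(f)|\leq\eta_n\|f\|_\infty+\eps\,(\tv{\nu}+\eta_n).
\]
Letting $n\to\infty$ and then $\eps\to0$ shows that $\nu(f)=0$.
\end{proof}

Signed measures cannot be dispensed with in \eqref{eq:criterion}, see Section~\ref{sec:sharp}. For positive cores there are equivalent conditions which involve no cancellation and are easier to check.

\begin{theorem}\label{thm:positive}
Assume \Aone. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The semigroup is Feller and $\Test$ is a positive core in $\Cz$.
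\item There is a cut-off sequence with $\sup_{n}\sup_{x}\A\chi_n(x)<\infty$.
\item For every compact set $\sC$ and $\eps>0$, there is a compact set $\sC'$ such that
\[
\PP_x(X_\tau\in\sC)\leq\eps\,\PE_x[\tau]
\]
for all $x\notin\sC'$ and all bounded stopping times $\tau$.
\item The only non-negative $1$-subsolution is $0$.
\end{enumerate}
\end{theorem}

The main step is the construction of functions which are uniformly small outside $\sC'$. It relies on the penalization method of optimal stopping \cite{BL}.

\begin{lemma}\label{lem:penal}
Let $\sC$, $\eps\in(0,1)$ and $\sC'$ be as in (iii). For every $\delta\in(0,1)$ there is $v\in\cE$ with
\[
0\leq v\leq\one_{\sC'}+\delta,\qquad(1-\A)v\geq\one_\sC-\eps .
\]
\end{lemma}

\begin{proof}
Let $g=\one_\sC-\eps\one_\M$. We first claim that
\begin{equation}\label{eq:gain}
\PE_x\int_0^\tau\e^{-t}g(X_t)\,\dd t\leq0\qquad\text{for $x\notin\sC'$ and every stopping time }\tau\leq\zeta .
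\end{equation}
Let $T$ be the entrance time of $\sC$. By (iii) applied to $T\wedge\tau\wedge s$, we have $\PP_x(T\leq\tau\wedge s)\leq\eps\PE_x[\tau\wedge s]$. Therefore
\begin{align*}
\PE_x\int_0^\tau\e^{-t}\one_\sC(X_t)\,\dd t&\leq\PE_x[\e^{-T}\one_{\{T\leq\tau\}}]=\int_0^\infty\e^{-s}\,\PP_x(T\leq\tau\wedge s)\,\dd s\\
&\leq\eps\int_0^\infty\e^{-s}\,\PE_x[\tau\wedge s]\,\dd s=\eps\,\PE_x\int_0^\tau\e^{-t}\,\dd t ,
\end{align*}
which is \eqref{eq:gain}.

Define $k>0$ by $\delta=1/(1+k)$. The map $u\mapsto R_{1+k}(g+ku_+)$ is a strict contraction on bounded functions. Its fixed point $u$ satisfies $u\geq-\delta$ and $\|u_+\|_\infty\leq\delta(1+k\|u_+\|_\infty)$, whence $u\leq1$. By Lemma~\ref{lem:basic}(a) and the resolvent identity, $u\in\cE$ and
\[
(1-\A)u=g+ku_-,\qquad u=R(g+ku_-).
\]
Let $\tau=\inf\{t\geq0:u(X_t)\leq0\}\leq\zeta$. As $u$ is continuous along the flow, $t\mapsto u(X_t)$ is right-continuous, so $u(X_\tau)\leq0$ on $\{\tau<\infty\}$. Also $u_-(X_t)=0$ for $t<\tau$. For $x\notin\sC'$, the strong Markov property and \eqref{eq:gain} give
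\[
u(x)=\PE_x\int_0^\tau\e^{-t}g(X_t)\,\dd t+\PE_x[\e^{-\tau}u(X_\tau)\one_{\{\tau<\infty\}}]\leq0 .
\]
The function $v=u+\delta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(i)$\Rightarrow$(ii). Let $g\in\Cz$ be positive everywhere. Then $Rg$ is continuous and positive, so for each $n$ some multiple $u$ of it satisfies $u\geq2$ on $\B_n$ and $\Abar u\leq u$. Choose a non-negative test function $v$ with $\|v-u\|_\infty+\|\A v-\Abar u\|_\infty\leq1$. Then $v\geq1$ on $\B_n$ and $\A v\leq v+1$. The functions $\chi_n=\Phi\circ v$ form a cut-off sequence. Since $\Phi'$ vanishes on $[1,\infty)$, \eqref{eq:concave} gives $\A\chi_n\leq2\Phi'(0)$.

(ii)$\Rightarrow$(iii). Let $c>0$ be an upper bound for all the $\A\chi_n$. Each $\A\chi_n$ equals $K\chi_n$ outside a compact set, so it tends to $0$ at infinity. Choose $n_1<n_2<\cdots$ with $\sC\subset\B_{n_1}$ and $\A\chi_{n_j}\leq\eps/2$ outside $\B_{n_{j+1}}$. By \eqref{eq:inside}, the sets $\{\A\chi_{n_j}>\eps/2\}$ are pairwise disjoint. For an integer $k\geq2c/\eps$, the average $\chi=k^{-1}\sum_{j=1}^k\chi_{n_j}$ thus satisfies $\A\chi\leq\eps$ and $\chi\geq\one_\sC$. Lemma~\ref{lem:basic}(c) gives (iii) with $\sC'=\supp\chi$.

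(iii)$\Rightarrow$(iv). Let $\nu$ be a non-negative $1$-subsolution, and take $\sC,\eps,\sC',\delta,v$ as in Lemma~\ref{lem:penal}. Let $\B_n\supset\sC'$, and let $\theta$ be a test function with values in $[0,1]$, equal to $1$ on $\B_n$. The bounds on $v$ give
\[
J_\theta v\leq\delta\,(|D\theta|+K\theta)+(1-\theta)K(\cdot,\sC').
\]
By Proposition~\ref{prop:adjoint}(a), $\nu((1-\A)(\theta v))\leq0$. With \eqref{eq:product}, this yields
\[
\nu\big(\theta(\one_\sC-\eps)\big)\leq\nu(J_\theta v)\leq\delta\,\nu(|D\theta|+K\theta)+\|K(\cdot,\sC')\|_\infty\,\nu(\M\setminus\B_n).
\]
Neither $\sC'$ nor $\theta$ depends on $\delta$. Letting $\delta\to0$ and then $n\to\infty$, we find $\nu(\sC)\leq\eps\,\nu(\M)$. As $\sC$ and $\eps$ are arbitrary, $\nu=0$.

(iv)$\Rightarrow$(i) is Proposition~\ref{prop:dual}(b).
\end{proof}

\begin{corollary}\label{cor:practical}
Assume \Aone. The semigroup is Feller and $\Test$ is a positive core in $\Cz$ in each of the following cases.
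\begin{enumerate}[label=(\alph*)]
\item Either $\lambda$ is bounded, or $\Gamma_W$ is bounded for some norm-like $W$.
\item For every compact set $\sC$ and $T>0$, there is a compact set $\sC'$ with $P_t(x,\sC)=0$ for all $x\notin\sC'$ and $t\leq T$. In this case, \Aone\ holds as soon as $\A f$ is continuous for every test function $f$.
\item $\sup_x\tv{K(x,\cdot)-K'(x,\cdot)}<\infty$, where $K'=\lambda'Q'$ and the characteristics $(\varphi,\lambda',Q')$ satisfy condition (ii) of Theorem~\ref{thm:positive}.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) follows from Lemma~\ref{lem:cutoff}. In case (c), the cut-off sequence for $K'$ also satisfies (ii) for $K$. In case (b), apply the hypothesis to the closure of $\B_n$. By right-continuity, for $x$ outside a compact set, $\PP_x$-almost surely $X_t\notin\B_n$ for all $t<T$. Hence $\PP_x(X_\tau\in\B_n)\leq\PP_x(\tau\geq T)\leq\PE_x[\tau]/T$, which gives (iii). For the same points $x$, a test function $f$ supported in $\B_n$, $t<T$ and $k>|x|$, formula \eqref{eq:dynkin} gives $\PE_x\int_0^{t\wedge\tau_k}\A f(X_s)\dd s=0$. If $\A f$ is continuous, dividing by $t$ and letting $t\to0$ shows that $\A f(x)=0$. So $\A f$ has compact support.
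\end{proof}

\begin{remark}
Suppose that the process is smoothly and compactly approximable in the sense of \cite{DGM}. For each approximating mechanism $K^\eps$, the images of test functions under the generator are continuous and the displacement is bounded, so (b) applies to it. Moreover $\sup_x\tv{K(x,\cdot)-K^\eps(x,\cdot)}\leq2\eps$. Thus $K$ satisfies \Aone, by uniform convergence, and (c). This recovers the core theorem of \cite{DGM} without using the gradient bounds or non-explosion. Under the hypotheses of \cite{Hol}, \Aone\ holds by dominated convergence and (a) applies, with $W(x)=\log(1+|x|^2)$ in the case of norm-preserving jumps.
\end{remark}

\begin{example}
If $\sV$ is compact and $U\in\mathrm{C}^1(\R^d)$, then \Aone\ holds, because the bounce rate vanishes wherever $x\mapsto\sigma_x$ may be discontinuous. Corollary~\ref{cor:practical}(a) applies, whereas \cite{DGM} requires $U\in\mathrm{C}^2(\R^d)$. If $\sV$ is unbounded and $\lambda_{\mathrm c}>0$, the refreshment term does not vanish as $|y|\to\infty$, and \Aone\ fails. This case is covered by the next section.
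\end{example}

\section{Invariant measures and cores in \texorpdfstring{$\mathrm{L}^p$}{Lp}}\label{sec:Lp}

From now on \Aone\ is not assumed. A probability measure $\mu$ is \emph{infinitesimally invariant} if $\A f\in\Lp{1}$ and $\mu(\A f)=0$ for all test functions $f$. Equivalently, $\mu$ is a $0$-solution.

\begin{proposition}\label{prop:invariant}
A probability measure $\mu$ is invariant for $(P_t)_{t\geq0}$ if and only if it is infinitesimally invariant and $\PP_\mu(\zeta=\infty)=1$. The last condition can be omitted if $\mu((\A\chi_n)_+)\to0$ for some cut-off sequence. This is the case when $\mu(\lambda)<\infty$, or when $\mu(\Gamma_W)<\infty$ for some norm-like $W$.
\end{proposition}

\begin{theorem}\label{thm:Lp}
Let $\mu$ be an invariant probability measure.
\begin{enumerate}[label=(\alph*)]
\item $\Test$ is a positive core in $\Lp{1}$.
\item For $1<p<\infty$, $\Test$ is a positive core in $\Lp{p}$ if and only if there is a cut-off sequence with $\sup_n\|(\A\chi_n)_+\|_{\Lp{p}}<\infty$. This is the case when $\lambda\in\Lp{p}$, or when $\Gamma_W\in\Lp{p}$ for some norm-like $W$.
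\end{enumerate}
\end{theorem}

Both proofs use an approximation of the resolvent from below.

\begin{lemma}\label{lem:below}
Let $g\geq0$ be bounded. There are non-negative functions $u_n\in\cE_c$ increasing pointwise to $Rg$, with $(1-\A)u_n\leq g$.
\end{lemma}

\begin{proof}
Let $e_t$ be as in the proof of Lemma~\ref{lem:basic}, with $\alpha=1$, and put $G_Th(x)=\int_0^Te_t(x)h(\varphi_t(x))\dd t$. Splitting according to the number of jumps gives
\[
Rg=\sum_{j\geq0}(G_\infty K)^jG_\infty g=G_\infty(g+KRg).
\]
Set $u_0=0$, $h_n=\one_{\B_n}(g+Ku_{n-1})$ and $u_n=G_nh_n$. By induction, $u_{n-1}\leq u_n\leq Rg$. The limit $u$ satisfies $u=G_\infty(g+Ku)$, so it dominates the partial sums of the series, and $u=Rg$.

The function $h_n$ is bounded and $u_n$ vanishes outside $\varphi([-n,0]\times\B_n)$. Differentiating the identity $e_s(x)u_n(\varphi_s(x))=\int_s^{s+n}e_t(x)h_n(\varphi_t(x))\dd t$ in $s$ shows that $u_n\in\cE_c$, with
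\[
Du_n=(1+\lambda)u_n-h_n+e_n\,(h_n\circ\varphi_n).
\]
Hence $(1-\A)u_n\leq h_n-Ku_n\leq g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
If $\mu$ is invariant, then $\PP_\mu(\zeta>t)=1$ for all $t$, and $\mu R=\mu$. Lemma~\ref{lem:basic}(b) gives $\mu(|\A f|)<\infty$ and $\mu(f-\A f)=\mu(f)$ for test functions $f$.

Conversely, let $\mu$ be infinitesimally invariant. For $g$ and $u_n$ as in Lemma~\ref{lem:below}, Proposition~\ref{prop:adjoint}(a) gives $\mu(u_n)=\mu((1-\A)u_n)\leq\mu(g)$. So $\nu=\mu-\mu R$ satisfies $0\leq\nu\leq\mu$, and it is a $1$-solution by Lemma~\ref{lem:basic}(b). If $\PP_\mu(\zeta=\infty)=1$, then $\nu(\M)=0$. If instead $\mu((\A\chi_n)_+)\to0$, then
\[
\nu(\B_n)\leq\nu(\chi_n)=\nu(\A\chi_n)\leq\mu((\A\chi_n)_+)\to0 .
\]
In both cases $\mu=\mu R$. For bounded $f$, the function $F(t)=\mu P_tf$ then satisfies $F(t)=\e^t\int_t^\infty\e^{-s}F(s)\dd s$. So $F$ is differentiable with $F'=0$, and $\mu$ is invariant. The last assertion follows from Lemma~\ref{lem:cutoff}.
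\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
(a) By Proposition~\ref{prop:invariant}, $\mu$ is a $0$-solution. In view of Proposition~\ref{prop:dual}(b), it suffices to show that a $1$-subsolution $\nu$ with $0\leq\nu\leq\mu$ is zero. Take $u_n$ from Lemma~\ref{lem:below} with $g=\one_\M$, and put $g_n=1-(1-\A)u_n\geq0$. Proposition~\ref{prop:adjoint}(a), applied to $\nu$ and to $\mu$, gives
\[
\nu(\M)\leq\nu(g_n)\leq\mu(g_n)=1-\mu(u_n)\longrightarrow1-\mu R(\M)=0 .
\]

(b) Let $q=p/(p-1)$, and suppose that such a cut-off sequence exists. Since $0\leq K\chi_n\leq(\A\chi_n)_++\lambda\chi_n-D\chi_n$, we have $K\chi_n\in\Lp{p}$ for all $n$, so $\A$ maps test functions into $\Lp{p}$. If $\nu=h\mu$ is a $1$-subsolution with $0\leq h\in\Lp{q}$, then by \eqref{eq:inside}
\[
\nu(\B_n)\leq\nu(\chi_n)\leq\nu(\A\chi_n)\leq\|(\A\chi_n)_+\|_{\Lp{p}}\,\|h\one_{\M\setminus\B_n}\|_{\Lp{q}}\to0 .
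\]
Hence $\nu=0$, and Proposition~\ref{prop:dual}(b) applies.

Conversely, suppose that $\Test$ is a positive core. Constants lie in the kernel of $\Abar$, so there are non-negative test functions $v_k$ with $v_k\to2$ and $\A v_k\to0$ in $\Lp{p}$. Fix $n$ and a non-negative test function $\psi$ equal to $1$ on $\B_n$. By \eqref{eq:concave},
\[
\A\big(\Phi\circ(v_k+\psi)\big)\leq\Phi'(0)\big(|\A v_k|+|\A\psi|\one_{\{v_k<1\}}\big),
\]
and the right-hand side tends to $0$ in $\Lp{p}$. Take $\chi_n=\Phi\circ(v_k+\psi)$ with $k$ large. The last assertion again follows from Lemma~\ref{lem:cutoff}.
\end{proof}

For velocity jump processes, no control on the growth of the rate in the position variable is needed.

\begin{corollary}\label{cor:velocity}
Let $\M=\R^d\times\sV$, with $\sV$ a closed submanifold of $\R^d$ and $\varphi_t(x,y)=(x+ty,y)$, and suppose that jumps do not change $x$. Let $\mu$ be infinitesimally invariant and $1\leq p<\infty$. If $|y|/(1+|x|)$ and $\lambda\one_{\{|x|\leq r\}}$, for every $r>0$, belong to $\Lp{p}$, then $\mu$ is invariant and $\Test$ is a positive core in $\Lp{p}$.
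\end{corollary}

\begin{proof}
With $\Theta$ as in \eqref{eq:Theta} and $k_n\geq n$, let $\chi_n(x,y)=\Theta(|x|/n-1)\Theta(|y|-k_n)$. Then
\[
\A\chi_n\leq\frac{4|y|}{1+|x|}\one_{\{|x|\geq n\}}+\lambda\one_{\{|x|\leq3n,\ |y|\geq k_n\}} .
\]
The right-hand side tends to $0$ in $\Lp{p}$ if $k_n$ grows fast enough. Apply Proposition~\ref{prop:invariant} and Theorem~\ref{thm:Lp}.
\end{proof}

This allows randomized bounces and refreshment rates that are unbounded in $x$. It also allows Gaussian velocities whose standard deviation grows linearly in $x$, as in \cite{MN}.

\begin{example}
Assume only that $\e^{-U}$ is integrable, and let $\mu$ be the probability measure proportional to $\e^{-U(x)}\dd x\,\mu_{\mathrm v}(\dd y)$. For a test function $f$, the function $\A f$ is bounded. An integration by parts shows that the transport term contributes $\mu(\ps{y}{\nabla U}f)$ to $\mu(\A f)$. The change of variable $y\mapsto\sigma_xy$ shows that the bounce term contributes the opposite quantity, and the refreshment term contributes $0$. Since $\Gamma_W$ is bounded, $\mu$ is invariant and $\Test$ is a positive core in $\Lp{p}$ for every $p\in[1,\infty)$. This holds for every locally Lipschitz potential, with no moment condition on $\nabla U$ or on $\mu_{\mathrm v}$.
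\end{example}

\section{Optimality of the conditions}\label{sec:sharp}

In this section the flow is trivial, $\varphi_t=\mathrm{Id}$. Given a rate $\lambda$, it is enough to construct a kernel $K_0$ with $K_0(x,\M)\leq\lambda(x)$. Indeed, putting the missing mass $\lambda(x)-K_0(x,\M)$ on the point $x$ changes neither $\A$ nor the law of the process.

By Corollary~\ref{cor:practical}, \Aone\ implies the core property when $\lambda$ is bounded. For any other continuous rate this fails, even if the Feller property is granted.

\begin{theorem}\label{thm:counterC0}
Let $\lambda$ be continuous and unbounded. There is a kernel $Q$ such that the process is non-explosive and Feller and $\A$ maps $\Test$ into itself, but $\Test$ is not a core in $\Cz$.
\end{theorem}

\begin{proof}
Choose distinct points $x_n^+,x_n^-,y_n$, $n\geq0$, tending to infinity, such that the numbers $r_n=\frac12\min(\lambda(x_n^+),\lambda(x_n^-))$ are positive and $\sum_n1/r_n<\infty$. Let $h_n$ be proportional to $(\sum_{k\geq n}1/r_k)^{1/2}$, with $h_0=1$. Then $h_n$ decreases to $0$ and $\sum_n1/(r_nh_n)<\infty$. Put $p_n=h_n/h_{n-1}$.

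Take pairwise disjoint open neighborhoods $\mathsf O_n^\pm$ of the points $x_n^\pm$, of diameter at most $1/4$, which contain none of the $y_k$ and on which $\lambda\geq r_n$. Let $\psi_n^\pm$ be test functions with values in $[0,1]$, supported in $\mathsf O_n^\pm$, with $\psi_n^\pm(x_n^\pm)=1$. Define
\begin{equation}\label{eq:ladder}
K_0(x,\cdot)=\sum_{n\geq1}\sum_{\pm}r_n\psi_n^\pm(x)\big\{p_n\delta_{x_{n-1}^\pm}+(1-p_n)\delta_{y_n}\big\}.
\end{equation}
The process moves down one of two ladders and may be absorbed at the points $y_n$, which are common to both. It visits finitely many states, so it does not explode. Clearly $\A$ preserves $\Test$.

Let $f\in\Cz$. Conditioning on the first jump shows that $P_tf$ is continuous on each $\mathsf O_n^\pm$. Since $P_tf=f$ off the locally finite union of the supports of the $\psi_n^\pm$, it is continuous on $\M$. From $x\in\mathsf O_n^\pm$, the point $x_j^\pm$ with $j<n$ is reached with probability at most $h_n/h_j$. Hence
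\[
|P_tf(x)|\leq|f(x)|+\sup_{i>j}\big(|f(x_i^\pm)|+|f(y_i)|\big)+\|f\|_\infty\,h_n/h_j .
\]
Letting $n$ and then $j$ go to infinity, we see that $P_tf\in\Cz$. For test functions, \eqref{eq:dynkin} gives $\|P_tf-f\|_\infty\leq t\|\A f\|_\infty$. So the semigroup is Feller.

Consider the finite signed measure $\nu=\sum_{n\geq1}(r_nh_n)^{-1}(\delta_{x_n^+}-\delta_{x_n^-})$. For a test function $f$, put $d_n=f(x_n^+)-f(x_n^-)$. The terms $f(y_n)$ cancel, and
\begin{equation}\label{eq:obstruction}
\nu(\A f)=\sum_{n\geq1}\Big(\frac{d_{n-1}}{h_{n-1}}-\frac{d_n}{h_n}\Big)=f(x_0^+)-f(x_0^-).
\end{equation}
If $\Test$ were a core, $\nu(\Abar u)=u(x_0^+)-u(x_0^-)$ would hold for all $u\in\mathrm{D}(\Abar)$. Take $u=\sum_{n\geq0}h_n\tilde\psi_n$, where $\tilde\psi_n$ is a test function with values in $[0,1]$, supported in $\mathsf O_n^+$ and equal to $1$ on $\supp\psi_n^+$. Then $u\in\Cz$ and $\A u=0$, so $P_tu=u$ by \eqref{eq:dynkin}. Thus $u\in\mathrm{D}(\Abar)$ and $\Abar u=0$, whereas $u(x_0^+)-u(x_0^-)=1$.
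\end{proof}

As this process is Feller and non-explosive, it satisfies \eqref{eq:criterion} for non-negative measures $m$. The restriction of Theorem~\ref{thm:core} to such measures would therefore be false.

\begin{remark}
The criterion $\sup\Gamma_W<\infty$ captures the critical growth of the rate. Let $\M=\R$, and let $\omega:\R_+\to(0,\infty)$ be continuous and non-decreasing. Consider processes that satisfy \Aone, have jumps of length at most $1$, and have $\lambda(x)\leq\omega(|x|)$. If $\int_0^\infty\dd s/\omega(s)=\infty$, then $W(x)=\int_0^{|x|}\dd s/\omega(s+1)$ is norm-like and $\Gamma_W\leq1$, so $\Test$ is a core. If the integral is finite, the construction above with $\lambda(x)=\omega(|x|)$, $x_n^+=n/2$, $x_n^-=n/2+1/6$ and $y_n=n/2+1/3$ gives a Feller process in this class for which it is not a core.
\end{remark}

\begin{remark}
A core need not be a positive core, so Theorems~\ref{thm:core} and~\ref{thm:positive} describe different classes. Keep only the ladder $+$ in \eqref{eq:ladder}, with $r_n=4^n$, $p_n=1/2$ and $K=K_0$. A $1$-solution satisfies $(1+\lambda)\nu=\nu K$. It is thus carried by the points $x_{n-1}^+$ and $y_n$, $n\geq1$, and $F_n=4^n\nu(\{x_n^+\})$ satisfies
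\[
F_{n+1}=2(1+4^{-n})F_n,\qquad\nu(\{y_n\})=F_n/2\quad(n\geq1),\qquad\nu(\{x_0^+\})=F_1/2 .
\]
Since $\nu$ is finite, $\nu=0$, and $\Test$ is a core by Proposition~\ref{prop:dual}(a). On the other hand, if $(F_n)$ solves this recursion with $F_1=1$, then $\sum_{n\geq1}4^{-n}F_n\delta_{x_n^+}$ is a non-zero non-negative $1$-subsolution.
\end{remark}

We end by showing that $\lambda\in\Lp{p}$ is the weakest condition on the pair $(\mu,\lambda)$ which ensures the core property in $\Lp{p}$.

\begin{theorem}\label{thm:counterLp}
Let $1<p<\infty$, let $\mu$ be a probability measure on $\M$, and let $\lambda$ be a jump rate with $\mu(\lambda^p)=\infty$. There is a kernel $Q$ such that the process is non-explosive, $\mu$ is invariant and $\A f$ is bounded for every test function $f$, but $\Test$ is not a core in $\Lp{p}$.
\end{theorem}

\begin{proof}
We first claim that, for every compact set $\sC$ and $\eps>0$, there is a function $\ell$ with compact support, vanishing on $\sC$, such that
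\[
0\leq\ell\leq\lambda,\qquad\mu(\ell)\leq\eps,\qquad\mu(\ell^p)\geq1/\eps .
\]
If $\mu(\lambda)<\infty$, take $\ell=\lambda\one_{\B_k\setminus\B_j}$ with $j$ large, and then $k$ large. Otherwise fix $s\in(1,p)$. There are arbitrarily large $L$ with $\mu(\lambda>L)>L^{-s}$. For such $L$, choose a bounded set $\mathsf F\subset\{\lambda>L\}$ with $\mu(\mathsf F)\geq L^{-s}$, and let $\ell=\mu(\mathsf F)^{-1/s}\one_{\mathsf F}\leq\lambda$. As $L\to\infty$, the set $\mathsf F$ is eventually disjoint from $\sC$ and $\mu(\mathsf F)\to0$. Hence $\mu(\ell)=\mu(\mathsf F)^{1-1/s}\to0$ and $\mu(\ell^p)=\mu(\mathsf F)^{1-p/s}\to\infty$, which proves the claim.

We can therefore choose inductively functions $0\leq\ell_n\leq\lambda$, $n\geq0$, such that the sets $\mathsf F_n=\{\ell_n>0\}$ are bounded and pairwise disjoint, $\mathsf F_n\cap\B_n=\emptyset$, and
\[
a_n:=\mu(\ell_n^p)\geq2^n,\qquad c_n:=\mu(\ell_n)\leq2^{-n},\qquad c_{n+1}\|\ell_n\|_\infty^{p-1}\leq a_n .
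\]
Let $\pi_n=a_n^{-1}\ell_n^p\mu$, a probability measure on $\mathsf F_n$. By the last inequality, each term of $\rho=\sum_{n\geq0}(\ell_n\mu-c_{n+1}\pi_n)$ is non-negative, and $\rho$ has mass $c_0$. Define
\[
K_0(x,\cdot)=c_0^{-1}\ell_0(x)\rho+\sum_{n\geq1}\ell_n(x)\pi_{n-1} .
\]
From $\mathsf F_n$ the process reaches $\mathsf F_0$ in $n$ jumps, and the rate is bounded on $\mathsf F_0$. So there is no explosion. Only finitely many $\pi_n$ charge a given compact set, so $\A f$ is bounded for test functions $f$. Since $\mu K_0=\sum_n\ell_n\mu$ and $K_0(\cdot,\M)=\sum_n\ell_n$, the measure $\mu$ is infinitesimally invariant. It is invariant by Proposition~\ref{prop:invariant}.

Let $h=\sum_{n\geq1}\ell_n^{p-1}/a_n$ and $q=p/(p-1)$. Then $\mu(h^q)=\sum_{n\geq1}a_n^{1-q}<\infty$, and for every test function $f$,
\[
\mu(h\,\A f)=\sum_{n\geq1}\{\pi_{n-1}(f)-\pi_n(f)\}=\pi_0(f).
\]
As $\pi_0$ has a bounded density, both ends are continuous for the graph norm in $\Lp{p}$. They differ for the constant function $1\in\mathrm{D}(\Abar)$. Hence $\Test$ is not a core.
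\end{proof}

\appendix

\section{From the adjoint equation to cores}

Let $E$ be $\Cz$, or $\Lp{p}$ with $1\leq p<\infty$ and $\mu$ an invariant probability measure, and assume that $\A$ maps $\Test$ into $E$. We identify $E^*$ with a space of finite signed measures: all of them in the first case, and those with a density in $\Lp{q}$, $1/p+1/q=1$, in the second. Since $Kf-\A f$ is bounded for test functions $f$, we have $E^*\subset\cM$.

We use the Hille--Yosida theorem in the following form \cite[Chapter~1, Theorem~2.12 and Proposition~3.1]{EK}. A densely defined dissipative operator $A$ has a closure which generates a strongly continuous contraction semigroup if and only if the range of $1-A$ is dense. The range of $\alpha-A$ is then dense for all $\alpha>0$.

\begin{proposition}\label{prop:dual}
\begin{enumerate}[label=(\alph*)]
\item $\Test$ is a core in $E$ if and only if $0$ is the only $1$-solution in $E^*$.
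\item If $0$ is the only non-negative $1$-subsolution in $E^*$, then $\Test$ is a positive core in $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the Hahn--Banach theorem, the condition means that $(1-\A)\Test$ is dense in $E$. It is therefore necessary. Suppose that it holds. The kernel $\alpha R_\alpha$ is a contraction for the uniform norm and, by invariance, on $\Lp{p}$. So Lemma~\ref{lem:basic}(b) shows that $(\A,\Test)$ is dissipative, and its closure generates a strongly continuous contraction semigroup $(T_t)_{t\geq0}$ on $E$. By the same lemma, the resolvent of $(T_t)_{t\geq0}$ agrees with $R_\alpha$ on the dense set $(\alpha-\A)\Test$, hence on $E$, for all $\alpha>0$. For $f\in\Cz$, the map $t\mapsto P_tf$ is right-continuous pointwise, and thus also in $\Lp{p}$. Uniqueness of Laplace transforms gives $T_tf=P_tf$. By density, $T_t=P_t$ on $E$.

(b) Let $\alpha\geq1$, and consider the convex cone $\mathcal K_\alpha=\{(\alpha-\A)f:0\leq f\in\Test\}$. If $\nu\in E^*$ is non-positive on $\mathcal K_\alpha$, it is an $\alpha$-subsolution. By Proposition~\ref{prop:adjoint}(b), so is $\nu_+\in E^*$. Being non-negative, $\nu_+$ is then a $1$-subsolution, so $\nu_+=0$. By the Hahn--Banach separation theorem, the closure of $\mathcal K_\alpha$ contains all non-negative elements of $E$. In particular $(1-\A)\Test$ is dense, and $\Test$ is a core by (a).

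Let $0\leq u\in\mathrm{D}(\Abar)$, and choose non-negative test functions $f_k$ with $(\alpha-\A)f_k\to\alpha u$ in $E$. Then $f_k=R_\alpha(\alpha-\A)f_k\to\alpha R_\alpha u$ in the graph norm. Since $\alpha R_\alpha u\to u$ in the graph norm as $\alpha\to\infty$, the core is positive.
\end{proof}

\end{document}
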